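\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mF}{\mathcal F}
\newcommand{\mQ}{\mathcal Q}
\newcommand{\mB}{\mathcal B}
\newcommand{\mI}{\mathcal I}
\newcommand{\fcd}{\mathrm{cd}_{\mF}}
\newcommand{\EFG}{E_{\mF}G}
\newcommand{\orb}{\mathcal O_{\mF}G}
\newcommand{\rH}{\widetilde H}

\begin{document}

\title[The dimension formula for simple complexes of groups]{A short proof of the dimension formula for simple complexes of groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
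We give a short proof of the formulas of Petrosyan and Prytu{\l}a for the Bredon cohomology and the Bredon cohomological dimension associated to a strictly developable simple complex of groups. Both follow from one observation: the Bredon coboundary of the development is triangular with respect to the blocks of the underlying poset. The argument also removes their rigidity hypothesis. As a consequence, we recover their theorem on the dimension of the Bestvina complex.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Overview}

The virtual cohomological dimension of a Coxeter group can be read off from a finite complex, the fundamental chamber of its Davis complex \cite{Best,Dav}. Degrijse and Mart\'inez-P\'erez \cite[Theorem~5.1]{DMP} found a formula of the same kind for the Bredon cohomological dimension of fundamental groups of thin simple complexes of finite groups. Petrosyan and Prytu{\l}a simplified it in \cite{PP1}, and in \cite{PP2} they extended it to complexes which need not be thin and whose local groups may be infinite.

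The proof in \cite{PP2}, which is the only one we know of, has four steps. Schanuel's Lemma shows that the dimension is detected by a free module based at a cell stabiliser. A descent to a minimal such stabiliser $P$, which requires a rigidity hypothesis, replaces the free module by a quotient $\mB_P$. Cohomology with coefficients in $\mB_P$ is computed through a pair of mutually inverse cochain maps, and the answer is split into blocks by a Mayer--Vietoris induction. Thin complexes, for which rigidity is not assumed, are treated by a separate argument using an acyclic variant of the Bestvina complex.

In this paper we do not reduce to special coefficients. We write down the Bredon coboundary for an arbitrary module and sort the simplices by the block of their smallest vertex. The coboundary is then triangular, with ordinary simplicial coboundaries on the diagonal, and this bounds the dimension from above. For $\mB_P$ it is diagonal, which gives both the cohomology formula and the lower bound. The only tools are the long exact cohomology sequence and the Universal Coefficient Theorem.

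The ingredients have precedents. Coefficient systems on the fundamental chamber are used for Coxeter groups in \cite{DDJO}. Filtering a functor on an orbit category by functors concentrated on single conjugacy classes is standard in the theory of higher limits; see \cite{JMO} and \cite[Theorem~1.3]{Gro}. The diagonal case of our computation is a shorter form of \cite[Proposition~5.1]{PP2}, which has a precursor in \cite[Theorem~3.6]{DMP}. Our contribution is to filter for all modules at once, and to do so over the finite poset rather than over the orbit category, so that conjugation plays no role.

\subsection*{Statement of results}

Fix a non-empty finite poset $\mQ$ and a strictly developable simple complex of groups $G(\mQ)$ with fundamental group $G$. We regard the local groups $P_J$, $J\in\mQ$, as subgroups of $G$, so that $P_J\leqslant P_T$ whenever $J\leqslant T$. The subgroups of their conjugates form a family $\mF$. Write $K=\abs{\mQ}$ for the geometric realisation of $\mQ$, and $X=D(K,G(\mQ))$ for the standard development (see Section~\ref{sec:scog}).

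The \emph{blocks} of $\mQ$ are the classes of the smallest equivalence relation which identifies $J$ and $T$ whenever $J\leqslant T$ and $P_J=P_T$. All elements of a block $C$ have the same local group $P_C$. Put
\begin{align*}
K_C&=\abs{\{V\in\mQ\mid V\geqslant J\text{ for some }J\in C\}},\\
K_{>C}&=\abs{\{V\in\mQ\mid V\geqslant J\text{ for some }J\in C,\text{ and }P_V\neq P_C\}},
\end{align*}
and
\begin{equation}\label{eq:d}
d=\max\{n\mid H^n(K_C,K_{>C})\neq0\text{ for some block }C\}.
\end{equation}
Coefficients are integral unless shown. The set in \eqref{eq:d} is non-empty, since $K_{>C}=\emptyset$ when $P_C$ is maximal among the local groups.

For $J\in\mQ$ and $g\in G$, the set $\Omega_J^g=\{U\in\mQ\mid P_U=g^{-1}P_Jg\}$ is a union of blocks and depends on $g$ only through the coset $P_Jg$. Choose a set $\mI_J$ of representatives of the cosets $P_Jg$ for which $\Omega^g_J\neq\emptyset$. The module $\mB_{P_J}$ is recalled in Definition~\ref{def:B}.

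\begin{theorem}[Theorem~\ref{thm:text}]\label{thm:main}
For every $J\in\mQ$ there is an isomorphism
\begin{equation}\label{eq:main}
H^*_{\mF}(X;\mB_{P_J})\cong\bigoplus_{g\in\mI_J}\ \bigoplus_{C\subseteq\Omega_J^g}H^*(K_C,K_{>C}),
\end{equation}
where $C$ runs over blocks. If $X$ is a model for $\EFG$, then $\fcd G=d$.
\end{theorem}

This is \cite[Theorem~1.1]{PP2}, except that there the equality $\fcd G=d$ is proved only when $G(\mQ)$ is \emph{rigid}, that is, when no local group properly contains one of its own conjugates.

The complex $G(\mQ)$ is \emph{thin} if every block has one element. With rigidity gone, the dimension formula for thin complexes is a special case of Theorem~\ref{thm:main}. Two elementary lemmas from \cite{Best,PP1}, whose proofs we include, then give the other main result of Petrosyan and Prytu{\l}a \cite[Theorem~1.6]{PP2}. Here $B$ is the Bestvina panel complex, $K_{>J}=\abs{\mQ_{>J}}$, and $\rH^{-1}(\emptyset)=\Z$.

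\begin{theorem}\label{thm:thin}
Assume that $G(\mQ)$ is thin.
\begin{enumerate}
\item[(i)] There is a $G$-homotopy equivalence $X\simeq D(B,G(\mQ))$, and for every $J\in\mQ$,
\[H^*_{\mF}(X;\mB_{P_J})\cong\bigoplus_{g\in\mI_J}\ \bigoplus_{U\in\Omega_J^g}\rH^{*-1}(K_{>U}).\]
\item[(ii)] If $X$ is a model for $\EFG$, then
\[\fcd G=\max\{n\mid \rH^{n-1}(K_{>J})\neq0\text{ for some }J\in\mQ\}.\]
In this case $D(B,G(\mQ))$ is a cocompact model for $\EFG$. Its dimension is $\fcd G$ when $\fcd G\neq2$, and is $2$ or $3$ when $\fcd G=2$.
\end{enumerate}
\end{theorem}

\subsection*{Organisation}

Sections~\ref{sec:bredon} and~\ref{sec:scog} contain background; Subsection~\ref{sec:bestvina} is needed only for Theorem~\ref{thm:thin}. In Section~\ref{sec:coh} we show that the coboundary is triangular, and in Section~\ref{sec:main} we deduce both theorems. Section~\ref{sec:final} explains why rigidity is needed in the earlier approach.

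\section{Classifying spaces and Bredon cohomology}\label{sec:bredon}

A reference for this section is \cite{Luck}. Let $G$ be a discrete group and $\mF$ a family of subgroups. The orbit category $\orb$ consists of the $G$-sets $G/H$ with $H\in\mF$ and the $G$-maps between them. By a \emph{module} we mean a contravariant functor $M$ from $\orb$ to abelian groups. For $H\leqslant L$ in $\mF$, the projection $G/H\to G/L$ induces a \emph{restriction map} $M(G/L)\to M(G/H)$.

Let $X$ be a $G$-CW-complex with stabilisers in $\mF$. A Bredon $n$-cochain is a natural transformation from the module $G/H\mapsto C_n(X^H)$ to $M$. These cochains form a complex $C^*_{\mF}(X;M)$ with cohomology $H^*_{\mF}(X;M)$. By the Yoneda Lemma, a cochain $f$ amounts to an arbitrary choice of values $f(\sigma)\in M(G/G_\sigma)$, where $\sigma$ runs over oriented representatives of the orbits of $n$-cells. For $H\leqslant G_\sigma$, the value of $f$ on $\sigma\in C_n(X^H)$ is the restriction of $f(\sigma)$.

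We call $X$ a \emph{model for $\EFG$} if $X^H$ is contractible for all $H\in\mF$. In that case $H^*_{\mF}(X;M)=H^*_{\mF}(G;M)$, so the Bredon cohomological dimension of $G$ is
\begin{equation}\label{eq:cd}
\fcd G=\sup\{n\mid H^n_{\mF}(X;M)\neq0\text{ for some module }M\}\leqslant\dim X.
\end{equation}

\begin{definition}[{\cite[Section~2]{PP2}}]\label{def:B}
For $P\in\mF$, let $\mB_P(G/H)$ be the free abelian group on the bijective $G$-maps $G/H\to G/P$. Bijective morphisms of $\orb$ act by precomposition, and all other morphisms act as zero.
\end{definition}

Every morphism of $\orb$ is surjective, so a composite is bijective exactly when both factors are. Hence $\mB_P$ is a module, with no assumption on $P$.

\section{Simple complexes of groups}\label{sec:scog}

\subsection{The Basic Construction}\label{sec:basic}

From now on, $G$ is any group with subgroups $\{P_J\}_{J\in\mQ}$ such that $P_J\leqslant P_T$ for $J\leqslant T$. In the language of \cite[Chapter~II.12]{BH}, with the order reversed, this is a simple complex of groups $G(\mQ)$ together with a simple morphism to $G$ which is injective on local groups. We keep the notation of the introduction, but no longer require $G$ to be the fundamental group.

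\begin{definition}
A \emph{panel complex} is a finite CW-complex $Y$ with subcomplexes $\{Y_J\}_{J\in\mQ}$, such that every $y\in Y$ has a label $J(y)\in\mQ$ satisfying
\[y\in Y_T\iff T\leqslant J(y).\]
We write $Y_{>J}=\bigcup_{T>J}Y_T$. The \emph{Basic Construction} $D(Y,G(\mQ))$ is the quotient of $G\times Y$ in which $(g,y)$ is identified with $(gp,y)$ for all $p\in P_{J(y)}$.
\end{definition}

Labels are constant on open cells. The Basic Construction is a $G$-CW-complex, the cells of $Y=\{1\}\times Y$ represent its orbits of cells, and a cell of $Y$ with label $J$ has stabiliser $P_J$.

The complex $K$ is a panel complex with panels the cones $K_J=\abs{\mQ_{\geqslant J}}$. The label of a simplex $J_0<\dots<J_n$ is its smallest vertex $J_0$.

\subsection{Bestvina complex}\label{sec:bestvina}

\begin{definition}
The \emph{Bestvina panel complex} $B$ is built by downward induction on $\mQ$. Once $B_{>J}$ is defined, one adds new points to it, labelled $J$, so as to obtain a compact contractible polyhedron $B_J\supseteq B_{>J}$ of least possible dimension. In particular, $B_J$ is a point when $J$ is maximal. We give $B$ a cell structure in which all panels are subcomplexes.
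\end{definition}

The first lemma below is \cite[Lemmas~2.4 and~2.5]{PP1}. The second is due to Bestvina \cite[p.~21]{Best}; see also \cite[Lemma~3.3]{PP1}. The arguments are the known ones.

\begin{lemma}\label{lem:panel}
The complexes $D(K,G(\mQ))$ and $D(B,G(\mQ))$ are $G$-homotopy equivalent, and $K_{>J}\simeq B_{>J}$ for all $J\in\mQ$.
\end{lemma}

\begin{proof}
Let $Y,Z\in\{K,B\}$, and call $f\colon Y\to Z$ a panel map if $f(Y_J)\subseteq Z_J$ for all $J$. Such a map can be built by induction over skeleta: the boundary of a cell with label $J$ has already been sent into the contractible space $Z_J$, and we extend over the cell inside $Z_J$. The same induction on $Y\times[0,1]$ shows that any two panel maps are homotopic through panel maps. Thus there are panel maps $K\to B$ and $B\to K$, and they are mutually inverse up to such homotopies. These maps and homotopies restrict to $K_{>J}$ and $B_{>J}$. Since $J(f(y))\geqslant J(y)$, they also pass to the Basic Constructions by $[g,y]\mapsto[g,f(y)]$.
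\end{proof}

\begin{lemma}\label{lem:embed}
Let $n\geqslant0$ with $n\neq2$. A compact polyhedron $L$ with $\dim L\leqslant n$ and $\rH^n(L)=0$ lies in a compact contractible polyhedron of dimension at most $n$.
\end{lemma}

\begin{proof}
We may assume $L\neq\emptyset$. If $n=0$ then $L$ is a point. If $n=1$ then $L$ is a forest, and so lies in a tree. For $n\geqslant3$, cone off the $(n-2)$-skeleton to obtain $L'\simeq L/L^{(n-2)}$. Then $L'$ is $(n-2)$-connected, $\dim L'\leqslant n$, and $H^n(L')=0$. By the Universal Coefficient Theorem, the free abelian group $H_n(L')$ is zero and $H_{n-1}(L')$ is free of finite rank. By the Hurewicz Theorem, a basis of $H_{n-1}(L')$ is represented by piecewise linear maps $S^{n-1}\to L'$. Attaching $n$-cells along them gives a simply connected acyclic polyhedron, which is therefore contractible.
\end{proof}

\section{Cohomology of simple complexes of groups}\label{sec:coh}

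Let $X=D(K,G(\mQ))$ and let $M$ be any module. By Section~\ref{sec:bredon}, a cochain $f\in C^n_{\mF}(X;M)$ assigns an element of $M(G/P_{J_0})$ to each simplex $J_0<\dots<J_n$ of $K$. Let $\tau=(J_0<\dots<J_{n+1})$, and let $\tau_i$ be the face which omits $J_i$. Every face other than $\tau_0$ has smallest vertex $J_0$, so
\begin{equation}\label{eq:delta}
(\delta f)(\tau)=\rho\big(f(\tau_0)\big)+\sum_{i=1}^{n+1}(-1)^if(\tau_i),
\end{equation}
where $\rho\colon M(G/P_{J_1})\to M(G/P_{J_0})$ is the restriction map.

\begin{proposition}\label{prop:filtration}
The complex $C^*_{\mF}(X;M)$ has a finite filtration by subcomplexes whose successive quotients are the simplicial cochain complexes with constant coefficients
\[A_C=C^*\big(K_C,K_{>C};M(G/P_C)\big),\]
one for each block $C$. If $M$ sends every non-bijective morphism to zero, then $C^*_{\mF}(X;M)=\bigoplus_CA_C$ as cochain complexes.
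\end{proposition}

\begin{proof}
A simplex $J_0<\dots<J_n$ lies in $K_C$ exactly when $J_0$ lies above or equals an element of $C$, and then $P_C\leqslant P_{J_0}\leqslant\dots\leqslant P_{J_n}$. Such a simplex fails to lie in $K_{>C}$ exactly when $P_{J_0}=P_C$, that is, when $J_0\in C$. So we may identify $A_C$ with the group of Bredon cochains supported on the simplices whose smallest vertex is in $C$. Then $C^*_{\mF}(X;M)=\bigoplus_CA_C$ as graded groups.

Let $\delta_C$ be the simplicial coboundary of $A_C$, and apply \eqref{eq:delta} to $f\in A_C$.
\begin{itemize}
\item Suppose $J_0\in C$. Either $J_1\in C$ and $\rho$ is the identity, or $J_1\notin C$ and $f(\tau_0)=0$. In both cases $(\delta f)(\tau)=(\delta_Cf)(\tau)$.
\item Suppose $J_0\notin C$. Then $(\delta f)(\tau)=\rho(f(\tau_0))$. This vanishes unless $J_1\in C$, and in that case $P_{J_0}\lneq P_{J_1}=P_C$, because $J_0\notin C$.
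\end{itemize}
Therefore
\begin{equation}\label{eq:triangular}
\delta f-\delta_Cf\in\bigoplus_{P_{C'}\lneq P_C}A_{C'},
\end{equation}
and $\delta f=\delta_Cf$ if $M$ sends non-bijective morphisms to zero. This proves the second claim. For the first, list the blocks as $C_1,\dots,C_m$ so that $P_{C_i}\lneq P_{C_j}$ implies $i<j$. By \eqref{eq:triangular}, each $A_{C_1}\oplus\dots\oplus A_{C_j}$ is a subcomplex, and its quotient by the previous one is $(A_{C_j},\delta_{C_j})$.
\end{proof}

\section{Main theorems}\label{sec:main}

We prove Theorem~\ref{thm:main} for an arbitrary group $G$ as in Subsection~\ref{sec:basic}. This is the generality of \cite[Theorem~6.1]{PP2}.

\begin{theorem}\label{thm:text}
Let $X=D(K,G(\mQ))$. Then \eqref{eq:main} holds for every $J\in\mQ$, and $d$ is the largest integer $n$ such that $H^n_{\mF}(X;M)\neq0$ for some module $M$. In particular, if $X$ is a model for $\EFG$, then $\fcd G=d$.
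\end{theorem}

\begin{proof}
The bijective $G$-maps $G/P_C\to G/P_J$ are the maps $xP_C\mapsto xg^{-1}P_J$ with $P_C=g^{-1}P_Jg$, one for each such coset $P_Jg$. Thus $\mB_{P_J}(G/P_C)$ is free abelian on the set $\{g\in\mI_J\mid C\subseteq\Omega_J^g\}$. As $K$ is finite, the second part of Proposition~\ref{prop:filtration} gives
\[C^*_{\mF}(X;\mB_{P_J})\cong\bigoplus_{C}\ \bigoplus_{\{g\in\mI_J\,\mid\, C\subseteq\Omega_J^g\}}C^*(K_C,K_{>C}).\]
Taking cohomology and exchanging the sums yields \eqref{eq:main}.

Choose a block $C$ with $H^d(K_C,K_{>C})\neq0$ and an element $J\in C$. Since $C\subseteq\Omega^1_J$, formula \eqref{eq:main} shows that $H^d_{\mF}(X;\mB_{P_J})\neq0$.

Now let $n>d$. For every block $C$ and every abelian group $N$, the Universal Coefficient Theorem for finite complexes gives
\[H^n(K_C,K_{>C};N)\cong \big(H^n(K_C,K_{>C})\otimes N\big)\oplus\mathrm{Tor}\big(H^{n+1}(K_C,K_{>C}),N\big),\]
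which is zero by \eqref{eq:d}. Hence, for any module $M$, all quotients in the filtration of Proposition~\ref{prop:filtration} have vanishing $n$-th cohomology. The long exact sequences of the filtration show that $H^n_{\mF}(X;M)=0$. The last assertion follows from \eqref{eq:cd}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:thin}]
Every block has the form $C=\{U\}$, and $(K_C,K_{>C})=(K_U,K_{>U})$. As $K_U$ is a cone, $H^*(K_U,K_{>U})\cong\rH^{*-1}(K_{>U})$. So both displayed formulas are special cases of Theorem~\ref{thm:text}, and Lemma~\ref{lem:panel} completes the proof of (i).

Suppose that $X$ is a model for $\EFG$. By (i), so is the cocompact complex $D(B,G(\mQ))$. Its dimension is $\dim B$, which is at least $\fcd G=d$ by \eqref{eq:cd}. Put $n=d$ if $d\neq2$, and $n=3$ if $d=2$. It remains to show that $\dim B_J\leqslant n$ for all $J$. By downward induction we may assume that $\dim B_{>J}\leqslant n$. Lemma~\ref{lem:panel} and the inequality $n+1>d$ give
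\[\rH^n(B_{>J})\cong\rH^n(K_{>J})\cong H^{n+1}(K_J,K_{>J})=0.\]
Since $B_J$ has least possible dimension, Lemma~\ref{lem:embed} shows that $\dim B_J\leqslant n$.
\end{proof}

\section{Final remarks}\label{sec:final}

A remark following \cite[Theorem~1.1]{PP2} asserts that the rigidity hypothesis there is not superfluous. Theorem~\ref{thm:main} shows that it can in fact be dropped. It cannot be dropped from the intermediate result \cite[Corollary~2.6]{PP2}, according to which the modules $\mB_P$ detect $\fcd G$ for any cocompact model with rigid stabilisers.

\begin{example}
Let $G=\langle a,t\mid t^{-1}at=a^2\rangle$ and $P=\langle a\rangle$, and let $\mF$ be the family generated by $P$. The Bass--Serre tree is a cocompact model for $\EFG$. Its vertex set and its edge set are both $G/P$, and the endpoint maps are the identity and the two-to-one map $\theta\colon gP\mapsto gtP$. Its Bredon cochain complex is therefore
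\[M(G/P)\xrightarrow{\ M(\theta)-\mathrm{id}\ }M(G/P).\]
For the constant module $\Z$ this map is zero, so $\fcd G=1$. For $M=\mB_H$ it is $-\mathrm{id}$, so $H^*_{\mF}(G;\mB_H)=0$ for every $H\in\mF$.
\end{example}

Here the quotient of the tree is a loop, and the non-bijective map $\theta$ contributes to the same entry of the coboundary as the identity does. For the development of a simple complex of groups this cannot happen. Non-bijective maps enter \eqref{eq:delta} only through proper inclusions among the finitely many subgroups $P_J$, and so they lie strictly off the diagonal.

\end{document}
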